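\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\XR}{X_{\mathbb{R}}}
\newcommand{\GE}{\Gamma_{\!\mathrm{E}}}
\newcommand{\var}{\mathit{var}}
\newcommand{\can}{\mathit{can}}
\DeclareMathOperator{\Res}{Res}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{thmA}{Theorem 1}
\newtheorem*{thmB}{Theorem 1 bis}
\newtheorem*{thmC}{Theorem 2}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\title{\bf Isolated real singularities and oscillating integrals:
a proof by relative periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}

\noindent Let $f$ be a real analytic germ on an oriented real analytic germ
$\XR$. Suppose that both have an isolated singularity and that $f$ vanishes on
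the singular locus of the complexification of $\XR$. Barlet showed that the
poles of $\int_A f^\lambda\,\Box$, and hence the expansions of the oscillating
integrals $\int_A e^{itf}\,\Box$, are governed by the action of the monodromy
on a cycle $\Gamma(A)$ of the complex Milnor fibre. We give a short proof of his
three residue formulas and of their corollaries on the orders of the poles,
under the same hypotheses. They all follow from one expression for the polar
parts in terms of the resolvent of the logarithm of the monodromy, acting on a
relative homology group.

\bigskip

\noindent{\bf R\'esum\'e}

\noindent Nous donnons une d\'emonstration courte des th\'eor\`emes de Barlet
qui relient les p\^oles de $\int_A f^\lambda\,\Box$, pour une singularit\'e
r\'eelle isol\'ee, \`a l'action de la monodromie sur un cycle de la fibre de
Milnor complexe. Ils r\'esultent tous d'une seule formule, qui exprime les
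parties polaires au moyen de la r\'esolvante du logarithme de la monodromie en
homologie relative.

\bigskip

\noindent{\bf Contents}
\begin{itemize}\itemsep0pt
\item{\bf 1. Introduction.}
\item{\bf 2. Mellin transform on $\R^*$.}
\item{\bf 3. Relative homology and variation.}
\item{\bf 4. Relative periods and poles.}
\item{\bf 5. The case of an eigenvalue $\neq 1$.}
\item{\bf 6. The case of the eigenvalue $1$.}
\item{\bf 7. The case $\partial A\subset\{0\}$.}
\item{\bf 8. Appendix.}
\item{\bf References.}
\end{itemize}

\section{Introduction}

Let $f$ be a real analytic function on a germ $(\XR,0)$ of dimension $n+1$, both
with an isolated singularity, and let $A$ be a complex linear combination of the
components of $\XR-f^{-1}(0)$. The real level sets of $f$ define a relative
cycle $\Gamma(A)$ in the complex Milnor fibre $F$. By the main result of [B.04],
this cycle determines which powers and logarithms occur in the expansions of
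$\int_A e^{itf}\varphi$ as $t\to\pm\infty$ or, equivalently, which poles occur
in $\int_A f^\lambda\varphi$. The result consists of three residue formulas,
Theorems 1, 1~bis and 2, each with a corollary on the orders of the poles. We
keep these names and prove the six statements under the hypotheses of [B.04].
In particular the complexified space and function may have non-isolated
singularities. Two normalisations of [B.04] need adjusting, an orientation and
a multiplier in Theorem 1~bis. They are discussed in the remarks of sections 3
and 6.

Earlier results in this direction are [J.91], [B.Ma.93], [B.99], [B.M.02] and
[B.03]. The proof in [B.04], the only one we know in this generality, uses a
different argument for each of the three theorems. It relies on the
hypercohomology of the twisted complexes of [B.91], on the de Rham description
of the variation in [B.97] and its comparison with the topological one by Leray
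residues, and on computations from [B.M.02] and [B.03]. Its corollaries use a
decomposition in the Gauss--Manin system. None of this is needed here.

Our proof rests on one observation. Let $T=e^{2i\pi R}$ be the monodromy of the
Milnor fibre \emph{relative to the real link of $f^{-1}(0)$}, and let $\omega$
be an $n$-form with $df\wedge d\omega=0$. The periods of $\omega$ on relative
cycles need not be holomorphic in $s=f$. But after they are untwisted by
$s^{-R}$ they become a $\mathcal C^\infty$ function divided by a power of $s$.
Such a function has the same expansion $\sum h_p(s/s_0)^p$ on the two real
half-axes, $s_0$ being the base point. A one-variable computation then shows
that the polar parts of $\int_A (f/s_0)^\lambda\,\frac{df}{f}\wedge\omega$,
truncated to a small ball, are those of
$$\sum_p\big\langle h_p\,,\,(\lambda+p+R)^{-1}\,\Gamma(A)\big\rangle .$$
The three theorems read off coefficients of this expression. The corollaries
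follow by taking $\omega$ holomorphic, or built from a polynomial form. Apart
from calculus on manifolds and in the disc, we use only resolution of
singularities, with the meromorphic continuation it provides, and two standard
facts about Stein manifolds.

The ingredients are classical. Untwisting by $s^{-R}$ is the usual way to expand
periods of absolute cycles, and such expansions have long been applied to
oscillating integrals ([D.70], [M.74], [A.G.V.88]). Bounding periods by
transporting cycles on a normal crossings model belongs to the geometric proofs
of the regularity theorem (see [C.69], [G.70]). The detection of cycles by
holomorphic forms goes back at least to [Br.70] and [M.74]. Periods on relative
cycles are used for plane curves in [Bl.24], and a $\bar\partial$-equation in
the disc is solved, for another purpose, in section 5 of [B.04]. What we add is
Proposition~1 for smooth forms and relative cycles, and the reduction of all the
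cases to the formula above.

\section{Mellin transform on $\R^*$}

For real $x\ne0$ we put $x^\lambda=e^{\lambda\log x}$, with
$\log x=\log|x|-i\pi$ when $x<0$, as in [B.04]. We define $x^R$ in the same way
when $R$ is a matrix. The letter $u$ always denotes a point of the strip
$0\le\operatorname{Re}u<1$, so that every complex number is written uniquely as
$-u-p$ with $p\in\Z$.

Let $V$ be a finite-dimensional complex vector space and $R$ an endomorphism of
$V$ with its eigenvalues in this strip. We write $V_u$ for the generalised
eigenspace of $u$, possibly zero, and $\gamma_u$ for the component in $V_u$ of
$\gamma\in V$.

\begin{lemma}
Let $h:[-1,1]-\{0\}\to V^*$ be such that $x^mh$ extends to a $\mathcal C^\infty$
function on $[-1,1]$ for some $m$, and let $\sum_{p\ge-m}h_px^p$ be its formal
expansion at $0$. Let $\gamma^+,\gamma^-\in V$ and $\gamma=\gamma^+-\gamma^-$.
Then
$$\int_0^1x^\lambda\langle h(x),x^R\gamma^+\rangle\frac{dx}{x}
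+\int_{-1}^0x^\lambda\langle h(x),x^R\gamma^-\rangle\frac{dx}{x}$$
extends meromorphically to $\C$, and its polar part at $-u-p$ is
$$\sum_{j\ge0}\frac{\langle h_p,(u-R)^j\gamma_u\rangle}{(\lambda+u+p)^{j+1}} .$$
\end{lemma}

\begin{proof}
A remainder $O(|x|^q)$ in $h$ contributes a function holomorphic for
$\operatorname{Re}\lambda>-q$. The term $h_px^p$ contributes, with
$L=\lambda+p+R$,
$$\big\langle h_p,\;L^{-1}\gamma^+-e^{-i\pi L}L^{-1}\gamma^-\big\rangle
=\langle h_p,L^{-1}\gamma\rangle
+\Big\langle h_p,\frac{1-e^{-i\pi L}}{L}\,\gamma^-\Big\rangle .$$
The last term is entire in $\lambda$. On $V_u$ we have
$L^{-1}=\sum_j(u-R)^j(\lambda+u+p)^{-j-1}$.
\end{proof}

Now let $(\XR,0)\subset(\R^N,0)$ be a real analytic germ and
$f:(\XR,0)\to(\R,0)$ a real analytic function. Denote their complexifications by
$X$ and $f$. The hypotheses are those of [B.04]:
\begin{itemize}
\item[\it H a)] $\XR$ and $X$ have pure dimension $n+1$, and the singular locus
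$S$ of $X$ meets $\XR$ at most at $0$.
\item[\it H b)] $df$ does not vanish on $\XR-\{0\}$.
\item[\it H c)] $S\subset f^{-1}(0)$.
\item[\it H d)] $\XR-\{0\}$ is oriented.
\end{itemize}

Fix $0<\varepsilon'<\varepsilon$ small, then $\delta>0$ small with respect to
these choices, then $s_0\in\,]0,\delta[$. Let $B\subset\C^N$ be the open ball of
radius $\varepsilon$, $B'$ the closed ball of radius $\varepsilon'$, and $D$ the
disc $|s|<\delta$. From now on $X$ denotes the Milnor representative, cut out by
$B\cap f^{-1}(D)$, and $\XR=X\cap\R^N$. Since $\varepsilon$ is small, all spheres
of radius at most $\varepsilon$ are transverse to $\XR$ and to
$\XR\cap f^{-1}(0)$. Hence
$$\Lambda=\XR\cap f^{-1}(0)\cap\partial B'$$
is a compact manifold of dimension $n-1$ (empty if $n=0$) which meets every
component of $\XR\cap f^{-1}(0)-\{0\}$. Since $\delta$ is small, $f$ is a
submersion on $\XR\cap\partial B'$.

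We regard $A\in H^0(\XR-f^{-1}(0),\C)$ as a locally constant function. Near a
point of $\XR\cap f^{-1}(0)-\{0\}$ it takes a value $a^+$ where $f>0$ and a value
$a^-$ where $f<0$. We write $\partial A\subset\{0\}$ when the jump $a^+-a^-$ is
zero everywhere, that is, when $A\in H^0(\XR-\{0\},\C)$.

Smooth forms on $X$ or $\XR$ are restrictions of smooth forms of the ambient
space. For a smooth $(n+1)$-form $\varphi$ and $\operatorname{Re}\lambda\gg0$ put
$$I(\lambda,\varphi)=\int_{\XR}A\,(f/s_0)^\lambda\varphi,\qquad
I_K(\lambda,\varphi)=\int_{K}A\,(f/s_0)^\lambda\varphi ,$$
where $K=\XR\cap B'\cap f^{-1}([-s_0,s_0])$, and where $\varphi$ has compact
support in the first integral. Up to the factor $s_0^{-\lambda}$, $I$ is the
current $\int_Af^\lambda\,\Box$. By resolution of singularities it extends to a
meromorphic function on $\C$ with values in currents ([H.64], [A.70]). A
\emph{semi-meromorphic} form is $f^{-m}$ times a smooth form. Both integrals are
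defined for such forms by translating $\lambda$ by $m$.

The passage to oscillating integrals is classical ([M.74], [B.M.93]). For
$\operatorname{Re}\lambda$ negative and close to $0$,
$$\int_0^\infty t^{-\lambda-1}\Big(\int_Ae^{-itf}\varphi\Big)dt
=e^{i\pi\lambda/2}\,\GE(-\lambda)\int_Af^\lambda\varphi ,$$
where $\GE$ is Euler's function. A pole of order $j$ at $-\alpha$ thus
corresponds to a highest logarithmic term $t^{-\alpha}(\log t)^{j-1}$ among the
terms of exponent $-\alpha$ as $t\to+\infty$. Conjugation, which replaces $A$ by
$\bar A$, gives the case $t\to-\infty$. Like [B.04], we state the results in
terms of poles.

We call the Laurent coefficient of $(\lambda-\lambda_0)^{-j}$, $j\ge1$,
\emph{essential}, except in the single case where $j=1$, $\lambda_0\in\Z$ and
$\partial A\not\subset\{0\}$.

\begin{lemma}
If $\varphi$ vanishes near $0$, then $I(\lambda,\varphi)$ and
$I_K(\lambda,\varphi)$ are meromorphic and their essential coefficients vanish.
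If $\partial A\not\subset\{0\}$, the current $I$ has a pole at every negative
integer.
\end{lemma}

\begin{proof}
Use a partition of unity. The pieces supported away from $f^{-1}(0)$ give entire
functions. Near a point of $f^{-1}(0)-\{0\}$ take coordinates
$x=f/s_0,x_1,\dots,x_n$ on $\XR$, such that $K$ is given by $x_1\le0$ if the
point is in $\Lambda$. Integration in $x_1,\dots,x_n$ leaves
$$a^+\int_0^1x^\lambda g(x)\,dx+a^-\int_{-1}^0x^\lambda g(x)\,dx$$
with $g$ smooth. By Lemma 1 with $R=0$, this has at most simple poles, at the
integers $-p<0$, with residues $(a^+-a^-)\,g^{(p-1)}(0)/(p-1)!$. Both assertions
follow.
\end{proof}

Let $\rho$ denote a smooth function with compact support, equal to $1$ near $0$.
Lemma 2 shows that the essential coefficients of $I$ are currents supported at
$0$, and that for every semi-meromorphic $\varphi$
\begin{equation}\label{ess}
I(\lambda,\rho\varphi)\ \text{ and }\ I_K(\lambda,\varphi)\
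\text{ have the same essential coefficients.}
\end{equation}

\section{Relative homology and variation}

Put $F_s=f^{-1}(s)\subset X$ and $F=F_{s_0}$. We parametrise the universal cover
of $D^*=D-\{0\}$ by $s=s_0e^\tau$.

By [H.64] (see also [Bi.M.97]) there are a complex manifold $Y$ and a proper map
$\pi:Y\to X$, defined over a neighbourhood of $\bar X$, with the following
properties. It is an isomorphism over the smooth points of $X$ where $f\ne0$ or
$df\ne0$. Near each of its zeros, $f\circ\pi$ is a monomial
$z_1^{a_1}\cdots z_l^{a_l}$ in suitable coordinates. We write $f$ for
$f\circ\pi$, and we identify $Y$ with $X$ off $f^{-1}(0)$ and near $\Lambda$.

The next lemma is the usual construction of the Milnor fibration, carried out on
$Y$. It is proved in the Appendix.

\begin{lemma}
For $\varepsilon$ and then $\delta$ small enough, there exist:
\begin{itemize}
\item[1)] a smooth embedding $\Phi$ of $\Lambda\times D$ in a small neighbourhood
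of $\Lambda$, with $\Phi(y,0)=y$ and $f(\Phi(y,s))=s$, such that
$\Lambda_s:=\Phi(\Lambda\times\{s\})$ equals $\XR\cap\partial B'\cap F_s$ for
real $s$;
\item[2)] a smooth real vector field $\xi$ on $Y$ with $df(\xi)=f$;
\item[3)] diffeomorphisms $\psi_\tau:F\to F_s$, smooth in $\tau$, with
$$\psi_0=\mathrm{id},\qquad\psi_{\tau+2i\pi}=\psi_\tau\circ\psi_{2i\pi},\qquad
\psi_\tau(\Phi(y,s_0))=\Phi(y,s).$$
\end{itemize}
Moreover, for $\operatorname{Re}\tau\le0$ and
$0\le\operatorname{Im}\tau\le2\pi$, the images under $\psi_\tau$ of a compact
subset of $F$ stay in a compact subset of $Y$, and on it
$\|d\psi_\tau\|=O(|s|^{-c})$ for some $c$, in any Riemannian metric of $Y$.
\end{lemma}

All our homology groups have complex coefficients and are finite-dimensional.
Put
$$V=H_n(F,\Lambda_{s_0}),\qquad
\gamma(\tau)=(\psi_\tau)_*\gamma\in H_n(F_s,\Lambda_s),\qquad
T=(\psi_{2i\pi})_* .$$
Thus $\gamma(\tau+2i\pi)=(T\gamma)(\tau)$. Since $\dim\Lambda=n-1$, the sequence
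$$0\longrightarrow H_n(F)\longrightarrow V\xrightarrow{\ \partial\ }
H_{n-1}(\Lambda)$$
is exact, and we view $H_n(F)$ as a subspace of $V$. As $\psi_{2i\pi}$ fixes
$\Lambda_{s_0}$, we have $\partial T=\partial$. The \emph{variation} is the map
$\var=T-1:V\to H_n(F)$.

Let $R$ be the endomorphism of $V$ with $e^{2i\pi R}=T$ whose eigenvalues lie in
the strip $0\le\operatorname{Re}u<1$. It is a polynomial in $T$, which we may
take to vanish at $1$. Hence $\partial R=0$, and so
\begin{equation}\label{R}
RV\subset H_n(F),\qquad V_u\subset H_n(F)\ \text{ for }u\ne0,\qquad
\partial\gamma=\partial\gamma_0\ \text{ for }\gamma\in V .
\end{equation}

For real $s$ with $0<|s|\le s_0$, let $A_s$ be the manifold with boundary
$\XR\cap B'\cap F_s$, with multiplicities given by $A$. We orient it so that $df$
followed by its orientation gives the orientation of $\XR$. It is a relative
cycle of $(F_s,\Lambda_s)$. By Ehresmann's theorem for manifolds with boundary,
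it moves by isotopy as $s$ runs through either half-axis. So there are classes
$\Gamma^+,\Gamma^-\in V$ with
\begin{equation}\label{hor}
[A_{s_0x}]=\Gamma^\pm(\log x)\qquad\text{for }\ 0<\pm x\le1 .
\end{equation}
The class $\Gamma^-$ is that of $A_{-s_0}$, carried to $F$ along the lower
half-circle. Define
$$\Gamma(A)=\Gamma^+-\Gamma^-\in V .$$
Its boundary is the sum of the components of $\Lambda$, each weighted by its jump
$a^+-a^-$. The jump is locally constant, and $\Lambda$ meets every component of
$\XR\cap f^{-1}(0)-\{0\}$. Therefore
\begin{equation}\label{bord}
\partial A\subset\{0\}\iff\partial\Gamma(A)=0\iff\Gamma(A)\in H_n(F).
\end{equation}

\begin{rems}
1) In [B.04], $\mathcal U$ is a tubular neighbourhood of $\Lambda$, and
$H^n_c(F,F\cap\mathcal U)$ is described by compact chains with boundary in
$F\cap\mathcal U$. This open set retracts onto $\Lambda_{s_0}$. So the groups
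$H^n_c(F)$, $H^n_c(F,F\cap\mathcal U)$ and $H^n(F,F\cap\mathcal U)$ are our
$H_n(F)$, $V$ and $V^*$. The map $\can_c$ is the inclusion, and
$\can:V^*\to H^n(F)$ is restriction. The factors $(-2i\pi)^n$ and the
conjugations in the formulas of [B.04] convert Hermitian pairings into the
bilinear one, $\langle e,\gamma\rangle=\int_\gamma e$, which we use throughout.

2) The monodromy acts on cohomology so that
$\langle Te,T\gamma\rangle=\langle e,\gamma\rangle$. The generalised eigenspace
$H^n(F)_{e^{-2i\pi u}}$ is then dual to $H_n(F)\cap V_u$. The component of
$\Gamma(A)$ attached to $e^{-2i\pi u}$ is the one which pairs with this space,
namely $\Gamma(A)_u$.

3) Our $\Gamma^-$ is written $T^{1/2}\Gamma(A)^-$ in [B.04]. If the negative
fibre is oriented as the boundary of $\{f>-s_0\}$, as in section 4 of that paper,
the minus sign is already contained in the orientation and must not be counted a
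second time. The sign is forced by the example $f(x)=x$, $A=1$ on $\R$, where
$\Gamma(A)$ must vanish.
\end{rems}

\section{Relative periods and poles}

Call a smooth $n$-form $\omega$ on $X-f^{-1}(0)$ \emph{admissible} if
$df\wedge d\omega=0$, if $f^m\omega$ extends smoothly to $Y$ for some $m$, and if
$df\wedge\omega$ is semi-meromorphic on $X$. A semi-meromorphic form with
$df\wedge d\omega=0$ is admissible. In particular holomorphic $n$-forms are
admissible, since a holomorphic $(n+2)$-form is zero on $X-S$.

An admissible form is closed on each $F_s$, and it vanishes on $\Lambda_s$ for
reasons of dimension. So its periods
$P(\tau,\gamma)=\int_{\gamma(\tau)}\omega$ are well defined for $\gamma\in V$.

\begin{prop}
Let $\omega$ be admissible. There is a function $h:D^*\to V^*$, with $s^mh$
smooth on $D$ for some $m$, such that
$$\int_{\gamma(\tau)}\omega=\langle h(s),e^{\tau R}\gamma\rangle
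\qquad\text{for all }\gamma\in V .$$
If $\gamma\in H_n(F)$, the function $\langle h(s),\gamma\rangle$ is meromorphic
on $D$.
\end{prop}

\begin{proof}
Put $\langle h(s),\gamma\rangle=P(\tau,e^{-\tau R}\gamma)$. This depends only on
$s$, because $P(\tau+2i\pi,\gamma)=P(\tau,T\gamma)$ and $T=e^{2i\pi R}$. The last
assertion of Lemma 3 bounds the periods on a basis of $V$ by a power of $1/|s|$,
and $\|e^{-\tau R}\|\le e^{|\tau|\,\|R\|}$. Hence $h(s)=O(|s|^{-c})$ for some
$c$.

We compute $\partial h/\partial\bar s$. Represent $\gamma$ by a smooth chain
$\sigma$, and put $\Psi(y,\tau)=\psi_\tau(y)$ and $v=\partial/\partial\bar\tau$.
The formulas of Cartan and Stokes give
$$\frac{\partial P}{\partial\bar\tau}(\tau,\gamma)
=\int_\sigma\iota_v\Psi^*d\omega+\int_{\partial\sigma}\iota_v\Psi^*\omega .$$
Since $df\wedge d\omega=0$, the form $\Psi^*d\omega$ is a multiple of $d\tau$.
As $d\tau(v)=0$, so is $\iota_v\Psi^*d\omega$, and the first integral vanishes.
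On $\partial\sigma$ the map $\Psi$ is given by $\Phi$. Therefore
$$\frac{\partial P}{\partial\bar s}(\tau,\gamma)=b(s,\partial\gamma),
\qquad\text{where}\quad
b(s,\beta)=\int_{\beta\times\{s\}}\iota_{\partial/\partial\bar s}\,\Phi^*\omega$$
for $\beta\in H_{n-1}(\Lambda)$. Now $e^{-\tau R}$ is holomorphic in $\tau$, and
$\partial e^{-\tau R}\gamma=\partial\gamma$ by \eqref{R}. So we also have
$$\frac{\partial}{\partial\bar s}\langle h(s),\gamma\rangle=b(s,\partial\gamma).$$

If $f^m\omega$ is smooth on $Y$, then $s^mb(s,\partial\gamma)$ is smooth on $D$.
By the Dolbeault lemma it equals $\partial g/\partial\bar s$ for some
$g\in\mathcal C^\infty(D)$, and we take $g=0$ when $\partial\gamma=0$. The
function $s^m\langle h,\gamma\rangle-g$ is holomorphic on $D^*$ and bounded near
$0$ by a power of $1/|s|$. It is therefore meromorphic on $D$. Increasing $m$
gives both assertions.
\end{proof}

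Let $\sum_ph_px^p$ be the expansion of $h(s_0x)$ at $x=0$ along the real axis.

\begin{prop}
For admissible $\omega$, the polar part of
$I_K\big(\lambda,\frac{df}{f}\wedge\omega\big)$ at $\lambda=-u-p$ is
\begin{equation}\label{main}
\sum_{j\ge0}\frac{\big\langle h_p,\,(u-R)^j\,\Gamma(A)_u\big\rangle}
{(\lambda+u+p)^{j+1}} .
\end{equation}
\end{prop}

\begin{proof}
For $\operatorname{Re}\lambda\gg0$, Fubini's theorem gives
$$I_K\Big(\lambda,\frac{df}{f}\wedge\omega\Big)
=\int_{-1}^1x^\lambda\Big(\int_{A_{s_0x}}\omega\Big)\frac{dx}{x} .$$
By \eqref{hor} and Proposition 1, the inner integral is
$\langle h(s_0x),x^R\Gamma^\pm\rangle$ for $\pm x>0$. Apply Lemma 1.
\end{proof}

Let $d_u$ be the least integer $d\ge0$ such that $(u-R)^d\,\Gamma(A)_u=0$. It is
also the order of nilpotence of $T-e^{2i\pi u}$ on $\Gamma(A)_u$, since on $V_u$
the two operators differ by an invertible factor commuting with them.

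\begin{prop}
For every $u$ and every $\nu\in\Z$, the pole of the current
$\int_Af^\lambda\,\Box$ at $-u-\nu$ has order at most $d_u$. Its order is exactly
$d_u$ for all large $\nu$.
\end{prop}

\begin{proof}
\emph{Upper bound.} Consider the coefficient of $(\lambda+u+\nu)^{-j}$ in $I$,
with $j>d_u$. It is essential, because $d_0=0$ implies $\partial A\subset\{0\}$
by \eqref{R} and \eqref{bord}. It is thus a current supported at $0$, and depends
only on a finite jet of the test form. So it suffices to evaluate it on
$\rho\,\Omega$, where $\Omega$ is a polynomial $(n+1)$-form.

Put $\omega=\iota_\xi\pi^*\Omega$, a smooth form on $Y$. Contracting the identity
$df\wedge\pi^*\Omega=0$ with $\xi$ gives $\Omega=\frac{df}{f}\wedge\omega$. Also
$df\wedge d\omega=-d(f\Omega)=0$, so $\omega$ is admissible. By \eqref{ess} and
\eqref{main}, the coefficient is zero.

\emph{Lower bound.} Suppose $d=d_u\ge1$, and put
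$\gamma=(u-R)^{d-1}\Gamma(A)_u\ne0$. If $\partial\gamma\ne0$, then $u=0$, $d=1$
and $\partial A\not\subset\{0\}$ by \eqref{R} and \eqref{bord}, and Lemma 2 gives
the required poles. Otherwise $\gamma\in H_n(F)$, and by the same relations the
coefficients of order $d$ at the points $-u-\nu$ are essential.

The fibre $F$ is a closed complex submanifold of the ball $B$, hence a Stein
manifold. We use two consequences of Cartan's Theorem B (see [G.R.79]): every
class in $H^n(F,\C)$ is represented by a holomorphic $n$-form on $F$, and every
such form is the restriction of a holomorphic $n$-form on $B$. So there is a
holomorphic $\omega$ on $B$ with $\int_\gamma\omega\ne0$.

For this $\omega$, the meromorphic function $\langle h(s),\gamma\rangle$ is not
zero at $s_0$. Hence one of its Laurent coefficients $\langle h_p,\gamma\rangle$
is not zero. By \eqref{ess} and \eqref{main},
$I(\lambda,\rho\frac{df}{f}\wedge\omega)$ has a pole of order $d$ at $-u-p$. For
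every integer $q\ge1$, the test form $\rho f^{q-1}df\wedge\omega$ then gives a
pole of order $d$ at $-u-p-q$.
\end{proof}

\section{The case of an eigenvalue $\neq1$}

Let $u\in[0,1[$ and $e\in H^n(F)_{e^{-2i\pi u}}$. Following [B.04], we say that
semi-meromorphic $n$-forms $w_1,\dots,w_k$ on $X$ \emph{represent} $e$ if
\begin{equation}\label{w}
dw_j=\frac{df}{f}\wedge(u\,w_j+w_{j-1})\quad(1\le j\le k,\ w_0=0),
\qquad[w_k|_F]=e .
\end{equation}
The three theorems hold for any such forms, and their corollaries do not depend
on the existence of such forms. The form $w_k$ is admissible. We put
$$J(\lambda)=\int_A(f/s_0)^\lambda\,\rho\,\frac{df}{f}\wedge w_k .$$

\begin{lemma}
The essential coefficients of $J$ at $-u$ are those of
$$\sum_{j\ge0}\frac{\langle h_0,(u-R)^j\,\Gamma(A)_u\rangle}{(\lambda+u)^{j+1}},$$
where $h_0\in V^*$ restricts to $e$ on $H_n(F)$.
\end{lemma}

\begin{proof}
By \eqref{ess} and \eqref{main}, it is enough to show that the function $h$
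attached to $w_k$ satisfies $\langle h(s),\gamma\rangle=\langle e,\gamma\rangle$
for $\gamma\in H_n(F)$. Write \eqref{w} as $dw=\frac{df}{f}\wedge Mw$, where $w$
is the column of the $w_j$ and $M-u$ is a nilpotent matrix. Then
$e^{-\tau M}\Psi^*w$ is closed. If $\mu:H_n(F)\to\C^k$ is given by
$\mu(\gamma)=\int_\gamma w$, it follows that
$$\int_{\gamma(\tau)}w=e^{\tau M}\mu(\gamma),\qquad\text{and so}\qquad
\mu\,T=e^{2i\pi M}\mu .$$
The eigenvalues of $R$ and $M$ lie in the same strip, so one polynomial takes $T$
to $R$ and $e^{2i\pi M}$ to $M$. Hence $\mu R=M\mu$. Now
$\langle h(s),\gamma\rangle$ is the last entry of
$e^{\tau M}\mu(e^{-\tau R}\gamma)=\mu(\gamma)$, and this entry is
$\langle e,\gamma\rangle$.
\end{proof}

\begin{thmA}
Assume H a) to H d), and let $u\in\,]0,1[$. The map
$\can:(V^*)_{e^{-2i\pi u}}\to H^n(F)_{e^{-2i\pi u}}$ is bijective. For every
$A\in H^0(\XR-f^{-1}(0),\C)$ and every $e\in H^n(F)_{e^{-2i\pi u}}$ represented
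by $w_1,\dots,w_k$,
$$\Res\Big(\lambda=-u,\ \int_A(f/s_0)^\lambda\rho\,\frac{df}{f}\wedge w_k\Big)
=\big\langle\can^{-1}(e),\Gamma(A)\big\rangle .$$
\end{thmA}

\begin{cor}
For all large $\nu$, the order of the pole of $\int_Af^\lambda\,\Box$ at $-u-\nu$
is the order of nilpotence of the monodromy on $\Gamma(A)_u$. This component is
zero if and only if none of the points $-u-\nu$ is a pole.
\end{cor}

\begin{proof}
By \eqref{R}, $V_u\subset H_n(F)$. So both spaces in the statement are the dual
of $V_u$, and $\langle\can^{-1}(e),\Gamma(A)\rangle=\langle e,\Gamma(A)_u\rangle$.
This is the term $j=0$ in Lemma 4. The corollary is Proposition 3 for $u\ne0$.
\end{proof}

\section{The case of the eigenvalue $1$}

On $V_0$ the monodromy is unipotent and $-R=\frac{i}{2\pi}\log T$. For a germ of
holomorphic function $\chi$ with $\chi(0)=0$, put
$$\Theta_\chi=\frac{\chi\big(\frac{i}{2\pi}\log T\big)}{T-1},$$
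understood as a power series in $T-1$. It acts on $H_n(F)\cap V_0$, and it is
invertible if $\chi'(0)\ne0$. For $\chi(\lambda)=\lambda$ we obtain
$$\widetilde{\var}:=\Theta_\chi\circ\var
=\frac{i}{2\pi}\sum_{l\ge0}\frac{(-1)^l}{l+1}(T-1)^l\circ\var ,$$
the modified variation of [B.04], normalised by the relation
$\widetilde{\var}\circ\can_c=\frac{i}{2\pi}\log T$ stated there.

\begin{thmB}
Assume H a) to H d). For every $A\in H^0(\XR-f^{-1}(0),\C)$, every
$e\in H^n(F)_{=1}$ represented by $w_1,\dots,w_k$, and every $\chi$ as above,
$$\Res\Big(\lambda=0,\ \chi(\lambda)\int_A(f/s_0)^\lambda\rho\,
\frac{df}{f}\wedge w_k\Big)
=\big\langle e,\ \Theta_\chi\,\var\,\Gamma(A)_0\big\rangle .$$
In particular the coefficient of $\lambda^{-2}$ in the integral is
$\langle e,\widetilde{\var}\,\Gamma(A)_0\rangle$.
\end{thmB}

\begin{rem}
Formula (3) of [B.04] has $\widetilde{\var}$ on one side and the multiplier
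$1/\GE(\lambda)$ on the other. Now $1/\GE(\lambda)=\lambda+C\lambda^2+\cdots$,
where $C$ is Euler's constant. The multipliers $\lambda$ and $1/\GE(\lambda)$
give the same residue when the pole is at most double. In general the residues
differ by $C\langle e,R^2\Gamma(A)_0\rangle+\cdots$. That formula must therefore
be read either with $\lambda$ in place of $1/\GE(\lambda)$, or with
$\Theta_{1/\GE}\circ\var$ in place of $\widetilde{\var}$. The theorem contains
both readings, and the corollary is not affected.
\end{rem}

\begin{cor}
For all large integers $\nu$, the order of the pole of
$\frac{1}{\GE(\lambda)}\int_Af^\lambda\,\Box$ at $-\nu$ is the order of
nilpotence of $T-1$ on $\var\,\Gamma(A)_0$.
\end{cor}

\begin{proof}
Write $\chi=\sum_{j\ge1}\chi_j\lambda^j$. The residue involves only the
coefficients of $\lambda^{-j-1}$ in $J$ with $j\ge1$, which are essential. For
these $j$ we have $R^j\Gamma(A)_0\in H_n(F)$ by \eqref{R}. By Lemma 4 the residue
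is
$$\sum_{j\ge1}\chi_j\langle e,(-R)^j\Gamma(A)_0\rangle
=\langle e,\chi(-R)\Gamma(A)_0\rangle ,$$
and $\chi(-R)=\Theta_\chi\circ\var$ on $V_0$. In the corollary both numbers equal
$\max(d_0-1,0)$, by Proposition 3 and because $1/\GE$ has a simple zero at
$-\nu$.
\end{proof}

\section{The case $\partial A\subset\{0\}$}

When $\partial A\subset\{0\}$, the boundaries of $A_{s_0}$ and
$\psi_{-i\pi}^{-1}(A_{-s_0})$ are the same oriented manifold $\Lambda_{s_0}$ with
the same multiplicities. Their difference is thus an explicit compact cycle of
$F$, whose class we denote by $\widehat\Gamma(A)$.

\begin{thmC}
Assume H a) to H d). The map $\widehat\Gamma:H^0(\XR-\{0\},\C)\to H_n(F)$ is the
unique linear map with $\can_c\circ\widehat\Gamma=\Gamma$. For every
$A\in H^0(\XR-\{0\},\C)$ and every $e\in H^n(F)_{=1}$ represented by
$w_1,\dots,w_k$,
$$\Res\Big(\lambda=0,\ \int_A(f/s_0)^\lambda\rho\,\frac{df}{f}\wedge w_k\Big)
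=\big\langle e,\widehat\Gamma(A)\big\rangle .$$
\end{thmC}

\begin{cor}
If $\partial A\subset\{0\}$, the current $\int_Af^\lambda\,\Box$ has no pole at
the negative integers if and only if $\widehat\Gamma(A)_0=0$. It is entire if and
only if $\widehat\Gamma(A)=0$.
\end{cor}

\begin{proof}
The cycle $\widehat\Gamma(A)$ represents $\Gamma(A)$ by construction, and
uniqueness holds because $\can_c$ is injective. The residue is now an essential
coefficient, and $\Gamma(A)_0\in H_n(F)$. The term $j=0$ in Lemma 4 gives the
value $\langle e,\widehat\Gamma(A)_0\rangle=\langle e,\widehat\Gamma(A)\rangle$.
The corollary is Proposition 3, applied to $u=0$ and then to all $u$.
\end{proof}

\section{Appendix}

We prove Lemma 3.

\medskip

\emph{The embedding $\Phi$.} Ehresmann's theorem for $f$ on $\XR\cap\partial B'$
defines $\Phi(y,a)$ for real $a\in D$. Near $\Lambda$ the space $X$ is smooth and
$df\ne0$, so there is a real vector field $\zeta$ with $df(\zeta)=i$. Put
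$\Phi(y,a+ib)=\exp(b\zeta)\,\Phi(y,a)$. For $\delta$ small this is defined on
$\Lambda\times D$ and satisfies 1). Fix
$\varepsilon'<\varepsilon_1<\varepsilon$. For $\delta$ small the image of $\Phi$
lies in the open ball of radius $\varepsilon_1$.

\medskip

\emph{Two vector fields.} Let $r=\|\pi\|^2$ and $E=\{f=0\}\subset Y$. The
function $r$ is proper and real analytic. On each stratum closure of the normal
crossings divisor $E$, it is constant on the connected components of its critical
set, so it has only finitely many critical values near $0$. Take $\varepsilon$ so
small that none of them lies in $]0,\varepsilon^2]$.

For $c=1$ and $c=i$ we construct a smooth real vector field $\xi_c$ on $Y$ such
that
\begin{itemize}
\item[a)] $df(\xi_c)=cf$;
\item[b)] $dr(\xi_c)=0$ where $r\ge\varepsilon_1^2$;
\item[c)] on the image of $\Phi$, the field $\xi_c$ generates
$\Phi(y,s)\mapsto\Phi(y,e^{ct}s)$.
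\end{itemize}
These conditions are preserved by partitions of unity. It is enough to satisfy
them near each point of the compact set $E\cap\{r\le\varepsilon^2\}$, since
finitely many such neighbourhoods cover $Y$ once $\delta$ is small.

Near a point of $\Lambda$, take smooth coordinates $(y,y',s)$ with $s=f$ and
$\Phi(y,s)=(y,0,s)$, and take the generator of $s\mapsto e^{ct}s$. Condition b)
is empty there.

Near any other point, condition c) is empty for $\delta$ small. Write
$f=z_1^{a_1}\cdots z_l^{a_l}$ in coordinates centred at the point, and take the
generator $\eta$ of $z_1\mapsto e^{ct/a_1}z_1$. If $r\ge\varepsilon_1^2$ at the
point, then $r$ is not critical there on $\{z_1=\dots=z_l=0\}$. So some real
coordinate field $\eta'$ in the remaining variables has $dr(\eta')\ne0$ and
$df(\eta')=0$. In this case replace $\eta$ by
$\eta-\frac{dr(\eta)}{dr(\eta')}\,\eta'$.

The field $\xi=\xi_1$ satisfies 2).

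\medskip

\emph{The flows.} Let $\phi^c_t$ be the flow of $\xi_c$. It multiplies $f$ by
$e^{ct}$. By b) it preserves $\{r\le\kappa\}$ for each
$\kappa\in\,]\varepsilon_1^2,\varepsilon^2[$, a set on which $f$ is proper. So the
flow exists as long as $e^{ct}f$ stays in $D$. Put
$$\psi_{t+i\theta}=\phi^1_t\circ\phi^i_\theta|_F .$$
Property 3) follows from a) and c).

A compact subset of $F$ lies in some compact set
$Q=\{r\le\kappa,\ |f|\le s_0\}$. This set is mapped into itself by all the
$\phi^i_\theta$, and by the $\phi^1_t$ with $t\le0$. Let $C\ge1$ bound on $Q$ the
differentials of $\phi^i_\theta$ for $0\le\theta\le2\pi$ and of $\phi^1_t$ for
$-1\le t\le0$. For $t\le0$ and $0\le\theta\le2\pi$, the chain rule gives
$$\|d\psi_{t+i\theta}\|\le C^{|t|+2}=C^2\,(s_0/|s|)^{\log C}$$
on $Q\cap F$. This is the last assertion of Lemma 3. \qed

\section*{References}

\begin{itemize}

\item{[A.70] Atiyah, M.F. \textit{Resolution of singularities and division of
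distributions.} Comm. Pure Appl. Math. 23 (1970), 145--150.}

\item{[A.G.V.88] Arnold, V.I., Gusein-Zade, S.M. and Varchenko, A.N.
\textit{Singularities of Differentiable Maps, Vol. II.} Birkh\"auser (1988).}

\item{[B.91] Barlet, D. \textit{Emm\^elements de strates cons\'ecutives pour les
cycles \'evanescents.} Ann. Sci. ENS (4) 24 (1991), 401--506.}

\item{[B.97] Barlet, D. \textit{La variation pour une hypersurface \`a
singularit\'e isol\'ee relativement \`a la valeur propre 1.} Revue de l'Inst.
E. Cartan (Nancy) 15 (1997), 1--29.}

\item{[B.99] Barlet, D. \textit{Multiple poles at negative integers for
$\int_Af^\lambda\,\Box$ in the case of an almost isolated singularity.}
Publ. RIMS 35 (1999), 571--584.}

\item{[B.03] Barlet, D. \textit{Real canonical cycle and asymptotics of
oscillating integrals.} Nagoya Math. J. 171 (2003), 187--196.}

\item{[B.04] Barlet, D. \textit{Singularit\'es r\'eelles isol\'ees et
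d\'eveloppements asymptotiques d'int\'egrales oscillantes.} S\'eminaires et
Congr\`es 9 (2004), 25--50. Our numbering and remarks refer to the version
arXiv:math/0304008.}

\item{[B.M.93] Barlet, D. and Maire, H.-M. \textit{Asymptotique des
int\'egrales-fibres.} Ann. Inst. Fourier 43 (1993), 1267--1299.}

\item{[B.M.02] Barlet, D. and Maire, H.-M. \textit{Non trivial simple poles at
negative integers and mass concentration at singularity.} Math. Ann. 323 (2002),
547--587.}

\item{[B.Ma.93] Barlet, D. and Mardhy, A. \textit{Un crit\`ere topologique
d'existence de p\^oles pour le prolongement m\'eromorphe de
$\int_Af^\lambda\,\Box$.} Ann. Inst. Fourier 43 (1993), 743--750.}

\item{[Bi.M.97] Bierstone, E. and Milman, P.D. \textit{Canonical
desingularization in characteristic zero by blowing up the maximum strata of a
local invariant.} Invent. Math. 128 (1997), 207--302.}

\item{[Bl.24] Blanco, G. \textit{Topological roots of the Bernstein--Sato
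polynomial of plane curves.} arXiv:2406.09034 (2024).}

\item{[Br.70] Brieskorn, E. \textit{Die Monodromie der isolierten
Singularit\"aten von Hyperfl\"achen.} Manuscripta Math. 2 (1970), 103--161.}

\item{[C.69] Clemens, C.H. \textit{Picard--Lefschetz theorem for families of
nonsingular algebraic varieties acquiring ordinary singularities.} Trans. Amer.
Math. Soc. 136 (1969), 93--108.}

\item{[D.70] Deligne, P. \textit{\'Equations diff\'erentielles \`a points
singuliers r\'eguliers.} Lecture Notes in Math. 163, Springer (1970).}

\item{[G.70] Griffiths, P.A. \textit{Periods of integrals on algebraic manifolds:
summary of main results and discussion of open problems.} Bull. Amer. Math. Soc.
76 (1970), 228--296.}

\item{[G.R.79] Grauert, H. and Remmert, R. \textit{Theory of Stein Spaces.}
Springer (1979).}

\item{[H.64] Hironaka, H. \textit{Resolution of singularities of an algebraic
variety over a field of characteristic zero.} Ann. of Math. 79 (1964),
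109--326.}

\item{[J.91] Jeddi, A. \textit{Singularit\'e r\'eelle isol\'ee.} Ann. Inst.
Fourier 41 (1991), 87--116.}

\item{[M.74] Malgrange, B. \textit{Int\'egrales asymptotiques et monodromie.}
Ann. Sci. ENS (4) 7 (1974), 405--430.}

\end{itemize}

\end{document}
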